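\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathcal T_{\mathrm{TT}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathscr P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title[Volume entropy at the critical regularity]
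{Volume Entropy and Scalar Curvature\\ at the Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a closed hyperbolic three-manifold $(M,g_0)$, the condition $\Sc_g\geq-6$ forces volume entropy at most $2$ for metrics $C^\infty$-close to $g_0$, but not for metrics $C^0$-close to $g_0$. We locate the transition exactly. The bound holds in a neighborhood defined by a modulus of continuity $\omega$ if and only if $\omega(r)=O(1/\log(1/r))$. It holds in a $C^0\cap W^{1,p}$ neighborhood if and only if $p>2$. In both cases the entropy deficit controls the relative volume excess, with any constant below $2/3-\pi^2/16$.
\end{abstract}
\maketitle

\section{Introduction}

For a metric $g$ on a closed connected manifold $M$, the volume entropy
\[
 h(g)=\lim_{R\to\infty}\frac1R\log\Vol B_{\widetilde g}(x,R)
\]
measures the growth of balls in the universal cover. Throughout, $(M,g_0)=\Gamma\backslash\HH$ is a closed hyperbolic three-manifold, so that $h(g_0)=2$. Agol--Storm--Thurston (see \cite[Conjecture~12.2]{AST}) conjectured that
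\begin{equation}\label{eq:AST}
 \Sc_g\geq-6\quad\Longrightarrow\quad h(g)\leq2.
\end{equation}
By the theorem of Besson--Courtois--Gallot (see \cite{BCG}), this would strengthen Perelman's inequality $\Vol(M,g)\geq\Vol(M,g_0)$. Near $g_0$, the validity of \eqref{eq:AST} depends on the topology. The first assertion below is due to Kazaras--Song--Xu (see \cite{KSX}), and the second to Wang--Zhu (see \cite[Corollary~1.5]{WZ}).

\begin{theorem}
Among smooth metrics on $M$, the implication \eqref{eq:AST} fails in every $C^0$ neighborhood of $g_0$. It holds in some $C^\infty$ neighborhood of $g_0$.
\end{theorem}

Wang--Zhu compute the Hessian of entropy under the constraint $\Sc_g=-6$ and show that it is negative definite. Their control of the Taylor remainder uses closeness in $C^{25,1/2}$. The counterexamples are drawstrings, which shorten a closed geodesic inside a very thin tube.

\begin{question}
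How much regularity does the local entropy bound require?
\end{question}

We answer this for moduli of continuity and for first-order Sobolev norms. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,1]\to[0,\infty)$ that vanishes exactly at $0$. For a tensor $k$ on $M$, lifted to $\HH$, put
\[
 \|k\|_\omega=\|k\|_{C^0}+\sup_{0<d_0(x,y)\leq1}\frac{|k_x-k_y|}{\omega(d_0(x,y))},
 \qquad \omega_*(r)=\frac1{\log(e^2/r)}.
\]
Here $d_0$ is hyperbolic distance, and tensors are compared by parallel transport. Norms and operators refer to $g_0$ unless another metric is named. We write $\delta=-\dv$ on tensors, $\Delta=\nabla^*\nabla$, and $V_0=\Vol(M,g_0)$.

\begin{theorem}\label{thm:main}
Let $(M^3,g_0)$ be a closed hyperbolic manifold.
\begin{itemize}
\item Let $\omega$ be a modulus. Then \eqref{eq:AST} holds for all smooth metrics with $\|g-g_0\|_\omega$ sufficiently small if and only if
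\[
 \limsup_{r\to0}\ \omega(r)\log(1/r)<\infty.
\]
\item Let $1\leq p\leq\infty$. Then \eqref{eq:AST} holds for all smooth metrics with $\|g-g_0\|_{C^0}+\|\nabla g\|_{L^p}$ sufficiently small if and only if $p>2$.
\end{itemize}
\end{theorem}

The positive assertions follow from a quantitative statement, which includes rigidity.

\begin{theorem}\label{thm:quant}
Let $g_i$ be smooth metrics on $M$ with $\Sc_{g_i}\geq-6$. Assume one of the following:
\begin{itemize}
\item[(L)] $\|g_i-g_0\|_{\omega_*}\to0$;
\item[(S)] $\|g_i-g_0\|_{C^0}\to0$, and $\|\nabla g_i\|_{L^p}$ is bounded for some $p\in(2,\infty)$.
\end{itemize}
Let $0<c<c_*:=\frac23-\frac{\pi^2}{16}$. For all large $i$, either $g_i$ is isometric to $g_0$, or
\[
 h(g_i)<2-c\,\frac{\Vol(M,g_i)-V_0}{V_0}<2.
\]
If $M$ carries a nonzero trace-free Codazzi tensor, this fails for every $c>c_*$.
\end{theorem}

Smallness in (L) is essential: the counterexamples of Section~\ref{sec:sharp} converge in $C^0$ and are bounded in $\|\cdot\|_{\omega_*}$. They also explain the threshold. Shortening a closed geodesic by a fraction $\varepsilon$, with inner radius $e^{-N}$, costs $C\varepsilon^2/N$ in scalar curvature and gains $c\varepsilon^3$ in entropy. The two balance when $\varepsilon$ is comparable to $1/N$.

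The metrics in Theorem~\ref{thm:quant} need not be negatively curved, so we cannot use differentiability of entropy along Anosov flows. Moreover, $\omega_*$ violates the Dini condition, so Schauder theory gives no Lipschitz control of the gauge. We use the Hessian computation of Wang--Zhu only for a smooth part of the perturbation. Two estimates handle the rest.

The first is an exact integral identity for scalar curvature in harmonic gauge. It comes from Stern's level-set formula (see \cite{Stern}), averaged over horospheres in the spirit of the entropy formulas of Knieper and Ledrappier--Wang (see \cite{Kn} and \cite{LW}). The second bounds the average length that a geodesic can save by bending toward the favorable part of an $H^1$ perturbation. Its proof combines velocity averaging (see \cite{GLPS}) with a count of pairwise intersections modeled on C\'ordoba's Kakeya argument (see \cite{Cor}).

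Our neighborhoods depend on $M$. We do not settle the global questions in \cite{KSX}, which ask whether \eqref{eq:AST} holds under negative sectional curvature or under a universal lower Ricci bound.

Section~\ref{sec:pressure} collects the dynamical input. Sections~\ref{sec:gauge}--\ref{sec:scalar} fix the gauge and exploit the scalar-curvature bound. Section~\ref{sec:max} proves the estimate for perturbed geodesics, and Section~\ref{sec:dist} applies it to distances. Section~\ref{sec:entropy} proves Theorem~\ref{thm:quant}, and Section~\ref{sec:sharp} constructs the counterexamples.

\section{Second variation and pressure}\label{sec:pressure}

Let $\phi_\tau$ be the hyperbolic geodesic flow on $SM$, with Liouville probability measure $m_0$. Write $\overline\varphi=\int\varphi\,dm_0$, and $A^\vee(v)=A(v,v)$ for a symmetric two-tensor $A$. The covariance $\Cov_0(\varphi_1,\varphi_2)$ is the integral over $\tau\in\R$ of the centered correlation of $\varphi_1$ and $\varphi_2\circ\phi_\tau$, and $\Var_0\varphi=\Cov_0(\varphi,\varphi)$. Let $\TT$ be the space of smooth trace-free, divergence-free symmetric two-tensors, and put $P=\Delta-2$.

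We quote three facts about $S\in\TT$. First (see \cite[Proposition~3.2]{WZ}),
\begin{equation}\label{eq:bochner}
 \int_M\nabla_aS_{bc}\nabla_bS_{ac}=3\|S\|_{L^2}^2,\qquad \ip{PS}S\geq\|S\|_{L^2}^2.
\end{equation}
Second, along a smooth curve of metrics of volume $V_0$ through $g_0$ with velocity $S$, entropy has first derivative zero and second derivative $\frac14\Cov_0((PS)^\vee,S^\vee)$ (see \cite{Fla} and \cite[Proposition~2.1]{WZ}). Third, $\TT$ has an orthonormal basis of eigentensors of $\Delta$ in which covariance is diagonal, with entries $2\kappa_3(\lambda)/(15V_0)$, where $0<\kappa_3(\lambda)\leq\kappa_3(3)=15\pi^2/64$ (see \cite[Theorem~1.4 and Section~8]{WZ}).

\begin{proposition}\label{prop:smooth}
For $S\in\TT$ we have $h(g_0+sS)\leq2+s^2Q(S)+o(s^2)$, where
\[
 Q(S)=\frac{\|S\|_{L^2}^2}{6V_0}+\frac{\pi^2}{256V_0}\ip{PS}S.
\]
\end{proposition}
\begin{proof}
The volume of $g_0+sS$ is $V_s=V_0-\frac{s^2}4\|S\|_{L^2}^2+O(s^3)$. Its entropy is $(V_0/V_s)^{1/3}$ times that of its rescaling to volume $V_0$. Apply the second and third facts to the rescaled curve.
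\end{proof}

The form $Q$ and \eqref{eq:bochner} extend continuously to the $H^1$ closure of $\TT$, which consists of all trace-free, divergence-free $H^1$ tensors. Let $\sP$ denote topological pressure for $\phi_\tau$, and fix $\alpha=1/100$.

\begin{lemma}\label{lem:pressure}
If $\|\varphi\|_{C^\alpha}$ is small, then
\begin{equation}\label{eq:pressure}
 \sP(\varphi)\leq2+\overline\varphi+\Var_0\varphi+C\|\varphi\|_{C^\alpha}^4.
\end{equation}
For every $\varphi\in C^\alpha$ and $T>0$,
\begin{equation}\label{eq:var}
 \Var_0\varphi\leq2T\|\varphi\|_{L^2}^2+Ce^{-cT}\min\{\|\varphi\|_{C^\alpha},\|\varphi\|_{H^1}\}^2.
\end{equation}
\end{lemma}
\begin{proof}
Pressure is analytic on $C^\alpha$, with Hessian $\Var_0$ at zero (see \cite{KKPW} and \cite{PP}). Odd terms cancel in
\[
 \sP(\varphi)+\sP(-\varphi)=4+\Var_0\varphi+O(\|\varphi\|_{C^\alpha}^4).
\]
The variational principle gives $\sP(-\varphi)\geq2-\overline\varphi$, and \eqref{eq:pressure} follows.

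The centered correlation at time $\tau$ is at most $\|\varphi\|_{L^2}^2$. By exponential mixing it is also at most $Ce^{-c|\tau|}\|\varphi\|_{C^\alpha}^2$ (see \cite[Corollary~2.5]{Liv}). Mollification at scale $r$ changes $\varphi$ by at most $Cr\|\varphi\|_{H^1}$ in $L^2$, and the result has $C^1$ norm at most $Cr^{-4}\|\varphi\|_{L^2}$. Taking $r=e^{-c|\tau|/9}$ gives exponential decay in terms of the $H^1$ norm. Splitting the time integral at $|\tau|=T$ proves \eqref{eq:var}.
\end{proof}

\section{The harmonic gauge}\label{sec:gauge}

Until the end of Section~\ref{sec:entropy}, we fix a sequence as in Theorem~\ref{thm:quant} and write $g$ for $g_i$. Assertions are made for large $i$, the symbol $o(1)$ refers to $i\to\infty$, and constants are independent of $i$. Estimates are uniform in the base point. Let $\epsilon=\|g-g_0\|_{\omega_*}$ in case (L), and $\epsilon=\|g-g_0\|_{C^0}$ in case (S).

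The weak harmonic map equation for $\exp Y:(M,g)\to(M,g_0)$ is a $C^1$ equation in $(g,Y)\in C^0\times W^{1,24}$ with values in $W^{-1,24}$. Its derivative in $Y$ at $(g_0,0)$ is the isomorphism $\Delta+2$. The implicit function theorem gives harmonic maps
\[
 \psi:(M,g)\to(M,g_0),\qquad \psi\to\Id\ \text{ in }W^{1,24},
\]
which are smooth by elliptic regularity. We lift them to $\HH$.

Fix $x\in\HH$. Use hyperbolic normal coordinates at $x$ and $\psi(x)$, with frames related by parallel transport. For $j\geq1$, let $B_j=B(x,2^{-j})$, and let $\|\cdot\|_{q,j}$ be the $L^q$ norm for normalized Lebesgue measure on $B_j$. Let $A_j$ and $g_{(j)}$ be the means of $d\psi$ and $g$ on $B_j$. Define
\begin{align*}
 \varpi_j(x)&=\|g-g_{(j)}\|_{12,j}+2^j\sup_{z,z'\in B_j}\bigl|d_g(z,z')-|z-z'|_{g_{(j)}}\bigr|,\\
 \mu_j(x)&=2^{-j/4}+\max_{1\leq l\leq j}2^{-(j-l)/4}\varpi_l(x).
\end{align*}
Then $\mu_j\leq2^{1/4}\mu_{j+1}$, and
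\begin{equation}\label{eq:mu}
 \mu_j\leq C(\epsilon/j+2^{-j/4})\ \text{ in case (L)},\qquad
 \mu_j\leq C(\epsilon+2^{-j/4})\ \text{ in case (S)}.
\end{equation}
In case (S) we also have
\begin{equation}\label{eq:sob}
 \varpi_j(x)^{12p}\leq C2^{(3-p)j}\int_{B(x,2^{2-j})}(1+|\nabla g|)^p.
\end{equation}
For the first term of $\varpi_j$, this follows from the Poincar\'e inequality and the boundedness of $g$. For the second, rescale $B_j$ to unit size. It suffices to bound $\int_\gamma|g-g_{(j)}|$ when $\gamma$ is a straight or $g$-minimizing segment. Such a curve has length at most $Cr$ in each ball of radius $r$. Hence $\int_\gamma|z-\gamma(s)|^{-2}ds\leq C/\operatorname{dist}(z,\gamma)$, which is bounded in $L^{p'}_{\rm loc}$ because $p'<2$. Now bound $|g-g_{(j)}|$ by the Riesz potential of $|\partial g|$ and apply H\"older's inequality.

The next lemma is a Campanato iteration. It is normalized at each scale, as in the transformation theorem of Cheeger--Naber (see \cite{CN}).

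\begin{lemma}\label{lem:camp}
The map $\psi$ is a diffeomorphism, $\psi^{-1}$ is bounded in $C^{4/5}$, and
\begin{equation}\label{eq:camp}
 \|A_j^{-1}d\psi-\Id\|_{6,j}+2^j\sup_{z\in B_j}|A_j^{-1}\psi(z)-z|\leq C\mu_j.
\end{equation}
\end{lemma}
\begin{proof}
For a unit linear form $\ell$, put $f=\ell\circ\psi$. Then $\partial_a(\sqrt{\det g}\,g^{ab}\partial_bf)=O(|d\psi|^2)$ is bounded in $L^{12}$. Let $a_j=|\ell A_j|$ and $e_j=\|df-\ell A_j\|_{q,j}$, where $q\in\{6,12\}$. Compare $f$ on $B_j$ with the $g_{(j)}$-harmonic function having the same boundary values. The $L^q$ estimate for the Dirichlet problem and the interior estimate for harmonic functions give
\begin{equation}\label{eq:iter}
 e_{j+m}\leq C2^{-m}e_j+C_m\bigl(\|(g-g_{(j)})df\|_{q,j}+2^{-j/2}\bigr).
\end{equation}
Also $|a_{j+1}-a_j|\leq8e_j$. Fix $m$ with $C2^{-m}\leq\frac142^{-m/4}$.

First take $q=12$ and $\bar\mu_j=\epsilon+2^{-j/4}$. We claim that $e_j\leq K\bar\mu_ja_j$ and $a_j\geq2^{-j/4}$ for a suitable $K$. For any fixed $j_0$, this holds when $j\leq j_0+m$, since $\psi\to\Id$. Suppose it holds below $j+m$, with $j\geq j_0$. If $j_0$ is large in terms of $K$, then $e_j\leq a_j$, and consecutive terms of $a_j,\dots,a_{j+m}$ have ratio between $2^{-1/(4m)}$ and $2^{1/(4m)}$. This gives the lower bound for $a_{j+m}$, and $\bar\mu_ja_j\leq2^{1+m/4}\bar\mu_{j+m}a_{j+m}$. We have $|g-g_{(j)}|\leq C\bar\mu_j$ on $B_j$ and $2^{-j/2}\leq\bar\mu_ja_j$. Thus \eqref{eq:iter} yields
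\[
 e_{j+m}\leq(K/2+C_m')\bar\mu_{j+m}a_{j+m},
\]
and $K=2C_m'$ closes the induction.

In particular $\|df\|_{12,j}\leq Ca_j$, so $\|(g-g_{(j)})df\|_{6,j}\leq C\mu_ja_j$. The same induction with $q=6$ now gives $e_j\leq C\mu_ja_j$. By homogeneity this applies to the rows of $A_j^{-1}$. With Morrey's inequality, it proves \eqref{eq:camp}.

We have also shown that $|A_j^{-1}|\leq C2^{j/4}$. For each fixed smooth $\psi$, the difference $A_j-d\psi(x)$ decays like $2^{-j}$, so $d\psi(x)$ is invertible. Thus $\psi$ is a covering homotopic to the identity, hence a diffeomorphism. Finally, \eqref{eq:camp} gives $|\psi(z)|\geq c|z|^{5/4}$, which is the H\"older bound.
\end{proof}

Set $\bar g=\psi_*g$. For $y=\psi(x)$, let $G_j(y)=(A_j)_*g_{(j)}$, an inner product on $T_y\HH$. For fixed $j$ we have $|G_j-g_0|\leq C4^{-j}+o(1)$. As long as $G_j$ stays near $g_0$, it describes $\bar g$ at scale $2^{-j}$.

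\begin{lemma}\label{lem:flat}
For each $R\geq4$ there are $j_0$ and $C$ with the following property. Suppose $j\geq j_0$ and $|G_j(y)-g_0|\leq1/100$. Let $\mu=\mu_j(\psi^{-1}y)$. In normal coordinates on $B=B(y,R2^{-j})$, for all $z,z'\in B$,
\begin{itemize}
\item[(a)] $\bigl|d_{\bar g}(z,z')-|z-z'|_{G_j(y)}\bigr|\leq C\mu2^{-j}$;
\item[(b)] $\avg_B\min\{1,|\bar g-G_j(y)|\}\leq C\mu$;
\item[(c)] $|G_{j+1}(z)-G_j(y)|\leq C\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
By hypothesis, $A_j$ is nearly orthogonal. Use \eqref{eq:camp} at the index $j-l$, with $l$ depending only on $R$. It gives $A_{j-l}=A_j+O(\mu)$, and likewise $g_{(j-l)}=g_{(j)}+O(\mu)$. On $B_{j-l}$, the homeomorphism $\psi$ is therefore within $C\mu2^{-j}$ of $A_j$. Hence $B\subset\psi(B_{j-l-1})$, and (a) follows from the definition of $\varpi_{j-l}$.

The integrand in (b), composed with $\psi$, is at most $C(|d\psi-A_j|+|g-g_{(j)}|)$. The Jacobian is at most $C|d\psi|^3$. So (b) follows from \eqref{eq:camp} and Cauchy--Schwarz. For (c), the ball defining $G_{j+1}(z)$ occupies a fixed fraction of $B_{j-l}$. Moving the centers changes the coordinates by Euclidean isometries, up to $O(2^{-j})$ in $C^1$. The means of $d\psi$ and $g$ thus change by $O(\mu)$.
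\end{proof}

\section{The scalar-curvature identity}\label{sec:scalar}

Let $T=\nabla^{\bar g}-\nabla$. The identity map $(M,\bar g)\to(M,g_0)$ is harmonic, which means that $\tr_{\bar g}T=0$. Write $q=\Id+X$ for the matrix of $\bar g^{-1}$ in a $g_0$-orthonormal frame. For a $g_0$-unit covector $v$, put $W=|v|_{\bar g}$ and $T_v=v\circ T$. With $\avg_v$ the mean over these covectors, define
\[
 \cE=\int_M\avg_v\Bigl(\frac{|T_v|_{\bar g}^2}{W}+(\Sc_{\bar g}+6)W\Bigr)dV_{\bar g},\qquad V=\Vol(M,g).
\]

\begin{proposition}\label{prop:identity}
We have $\cE=\int_M\Phi(q)\,dV_{\bar g}$, where
\[
 \Phi(q)=\avg_v\Bigl(6W(1-\tr q)+\frac{6|qv|^2+(\tr q)^2-\tr q^2}{W}\Bigr).
\]
Consequently,
\begin{equation}\label{eq:energy}
 |\cE-4(V-V_0)|\leq C\int_M\bigl((\tr X)^2+|X|^3\bigr)dV_{\bar g}.
\end{equation}
\end{proposition}
\begin{proof}
Let $b=b_\zeta$, $\zeta\in S^2$, be the hyperbolic Busemann functions normalized at a base point. Then $e^{-2b_\zeta(y)}d\zeta$ is the visual probability measure at $y$, under which $v=db$ is uniformly distributed. The measure $dm=e^{-2b}d\zeta\,dV_{\bar g}$ descends to $\Gamma\backslash(\HH\times S^2)$. Until we return to $q$, all operations refer to $\bar g$. For an equivariant family of vector fields $Y_\zeta$, the divergence theorem applied to $\int e^{-2b}Y_\zeta\,d\zeta$ gives
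\begin{equation}\label{eq:ibp}
 \int\dv Y\,dm=2\int db(Y)\,dm.
\end{equation}
Let $H=\Hess b$ and $\nu=\nabla b/W$. Let $K$ be the Gauss curvature of the level sets of $b$. As in \cite{Stern}, Bochner's formula and the traced Gauss equation give
\begin{equation}\label{eq:stern}
 2\dv\bigl(\nabla W-(\tr H)\nu\bigr)=\frac{|H|^2-(\tr H)^2}{W}+W(\Sc_{\bar g}-2K).
\end{equation}

Each level set $\Sigma$ is flat for $g_0$. Take a parallel orthonormal frame of that flat metric, and make it $\bar g$-orthonormal by applying the inverse square root of $\bar g|_\Sigma$. Call the result $e_1,e_2$. The field $Z=\sum_a\nabla^\Sigma_{e_a}e_a$ is unchanged by constant orthogonal changes of frame, so it is equivariant. It satisfies $\dv(WZ)=W\dv_\Sigma Z=WK$ and $db(Z)=0$. By \eqref{eq:ibp}, $\int WK\,dm=0$. Integrating \eqref{eq:stern} therefore gives
\[
 \int\Bigl(\frac{|H|^2-(\tr H)^2}{W}+W\Sc_{\bar g}\Bigr)dm=4\int W\bigl(H(\nu,\nu)-\tr H\bigr)dm.
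\]
Now $H=U-T_v$, where $U=g_0-v\otimes v$ and $\tr T_v=0$. The terms linear in $T_v$ are odd in $v$ and integrate to zero. In terms of the matrix $q$,
\[
 \tr U=\tr q-W^2,\quad U(\nu,\nu)=\frac{|qv|^2}{W^2}-W^2,\quad |U|^2=\tr q^2-2|qv|^2+W^4.
\]
Substitution proves the identity.

We have $\Phi(s\Id)=6\sqrt s\,(1-s)$. For trace-free $X$, expand $W=(1+X(v,v))^{1/2}$. The terms $X(v,v)$ and $X(v,v)^2$ cancel, leaving
\[
 \Phi(q)=\avg_v\bigl(6|Xv|^2-|X|^2\bigr)+O(|X|^3)=|X|^2+O(|X|^3).
\]
Since $\Phi$ is $O(3)$-invariant, near $q=\Id$ it follows that
\[
 \Phi(q)=4\bigl(1-\sqrt{\det q}\bigr)+O\bigl((\tr X)^2+|X|^3\bigr).
\]
This estimate holds for all positive $q$, because $|\Phi(q)|\leq C(1+|q|^{3/2})$. Indeed, if $q_1\geq q_2\geq q_3$ are the eigenvalues, then $|qv|^2\leq q_1W^2$, $(\tr q)^2-\tr q^2\leq6q_1q_2$, and $\avg_vW^{-1}\leq Cq_2^{-1/2}$. As $\sqrt{\det q}\,dV_{\bar g}=dV_{g_0}$, we obtain \eqref{eq:energy}.
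\end{proof}

We measure the size of the perturbation by the number $t\geq0$ given by
\[
 t^2=\cE+\int_Mu^2\,dV_{\bar g},\qquad u=\min\{|X|,1/2\}.
\]
Since $X\to0$ in $L^{12}(dV_{\bar g})$ and $V\to V_0$, we have $t\to0$. If $t=0$, then $\bar g=g_0$. From now on assume $t>0$. Put $k_0=\bar g-g_0$ and $k=\chi k_0$. Here $\chi\in[0,1]$ is a fixed smooth function of $|k_0|$, equal to $1$ for $|k_0|\leq1/50$ and to $0$ for $|k_0|\geq1/25$.

\begin{lemma}\label{lem:limit}
We have $\|k\|_{H^1}\leq Ct$. Along a subsequence, $k/t$ converges weakly in $H^1$ and strongly in $L^2$ to a trace-free, divergence-free tensor $S$, and
\begin{gather}
 V-V_0=\frac12\int_M\tr k\,dV_{g_0}-\frac{t^2}4\|S\|_{L^2}^2+o(t^2),\label{eq:vol1}\\
 V-V_0\geq\frac{t^2}{16}\ip{PS}S-o(t^2),\qquad \frac{t^2}{21}\leq V-V_0\leq t^2.\label{eq:vol2}
\end{gather}
\end{lemma}
\begin{proof}
On $\{|X|\leq1/2\}$ the two metrics are comparable, and the integrand of $\cE$ is at least $c(|\nabla k_0|^2+\Sc_{\bar g}+6)$. Elsewhere it is nonnegative. Hence $\|k\|_{H^1}+\|u\|_{H^1(\bar g)}\leq Ct$. The Sobolev constant of $\bar g$ equals that of $g$, so $\|u\|_{L^6(\bar g)}\leq Ct$. The set $\mathcal B=\{|k_0|>1/50\}$ thus has $\bar g$-volume $O(t^6)$. The $L^{12}$ bound on $X$ then gives
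\[
 \int_{\mathcal B}(1+|X|^3)\,dV_{\bar g}=O(t^4),\qquad\int_M|X|^3\,dV_{\bar g}=O(t^3).
\]
In particular, the $g_0$-volume of $\mathcal B$ is $O(t^4)$.

Let $S$ be a subsequential limit of $k/t$. The equation $\tr_{\bar g}T=0$ gives $\|\delta k+\frac12d\tr k\|_{L^1}=O(t^2)$, so $\delta S+\frac12d\tr S=0$. Let $L=\Delta\tr+\delta\delta+2\tr$ be the linearized scalar curvature. On the support of $\chi$,
\[
 \Sc_{\bar g}+6=Lk_0+\dv O(|k_0||\nabla k_0|)+O(|k_0|^2+|\nabla k_0|^2).
\]
Multiply by $\chi f$, for a fixed smooth function $f$, and integrate by parts using $|\nabla\chi|\leq C|\nabla k_0|$. We get $\int fLk=O(t^2)$, so $LS=0$. The two equations for $S$ give $(\frac12\Delta+2)\tr S=0$. Thus $\tr S=0$ and $\delta S=0$.

Expanding the volume form off $\mathcal B$ proves \eqref{eq:vol1}. Moreover, \eqref{eq:energy} becomes $\cE=4(V-V_0)+o(t^2)$. The tensors $\chi T/t$ converge weakly in $L^2$ to
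\[
 T(S)_{abc}=\tfrac12(\nabla_aS_{bc}+\nabla_bS_{ac}-\nabla_cS_{ab}).
\]
On the support of $\chi$, the coefficients in $\cE$ are bounded and converge in measure to their hyperbolic values. Lower semicontinuity and \eqref{eq:bochner} give
\[
 \liminf\frac{\cE}{t^2}\geq\frac13\|T(S)\|_{L^2}^2=\frac14\|\nabla S\|_{L^2}^2-\frac12\|S\|_{L^2}^2=\frac14\ip{PS}S.
\]
Finally, $\cE\leq t^2=\cE+t^2\|S\|_{L^2}^2+o(t^2)\leq5\cE+o(t^2)$. This proves \eqref{eq:vol2}.
\end{proof}

\section{A maximal estimate for perturbed geodesics}\label{sec:max}

This section does not involve $g$. Let $\Omega$ be the set of unit vectors over a ball in $\HH$ containing a fundamental domain. Along the geodesic $\gamma_v$ we use Fermi coordinates $(\tau,w)\in\R\times\R^2$, with a parallel normal frame chosen measurably in $v$.

A \emph{polygon} is a continuous map $w:[0,1]\to\R^2$ with $|w|\leq1$, together with a finite partition of $[0,1]$ into short dyadic intervals $I$ on which $w$ is affine. Write $\theta_I=|w'|$ on $I$. For $v\in\Omega$, the polygon defines the curve $y(\tau)=(\tau,w(\tau))$.

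Identify $\HH$ with the Klein ball in $\R^3$, where geodesics are straight. A subscript $\rho$ denotes the componentwise mean over Euclidean balls of radius $\rho$. For a smooth symmetric two-tensor $\kappa$ on $M$, set
\[
 \cX\kappa(v)=\int_0^1\kappa^\vee(\phi_\tau v)\,d\tau,\qquad
 \cX_w\kappa(v)=\sum_I\int_I(\kappa_{ab})_{|I|}(y(\tau))\,\dot\gamma_v^a\dot\gamma_v^b\,d\tau.
\]
``Short'' means that all these balls lie in a fixed compact subset of the Klein ball. After multiplying by a cutoff, we treat each component as a function $f\in C_c^\infty(\R^3)$.

Let $\rho(\tau)=|I|$ for $\tau\in I$, and let $r\geq\max\rho$. Integrating $|\partial_sf_s|\leq|\nabla f|_s$ from $\rho$ to $r$ gives
\begin{equation}\label{eq:kernel}
 \int_0^1|f_\rho(y)-f_r(y)|\,d\tau\leq C\int_{\R^3}|\nabla f|K_v,\qquad
 K_v(z)=\int_0^1\frac{\mathbf 1_{|z-y(\tau)|\leq r}\,d\tau}{(|z-y(\tau)|+\rho(\tau))^2}.
\end{equation}
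We also use the elementary bound
\begin{equation}\label{eq:riesz}
 \int_{\R^3}\frac{dz}{(|z-y|+\rho)^2(|z-\tilde y|+\tilde\rho)^2}\leq\frac{C}{|y-\tilde y|+\rho+\tilde\rho}.
\end{equation}
Since $|y(\tau)-y(\tau')|\geq c|\tau-\tau'|$, these two estimates with $r=1$ imply
\begin{equation}\label{eq:trace}
 |\cX_w\kappa(v)|\leq C\sqrt J\,\|\kappa\|_{H^1}\qquad\text{if all }|I|\geq2^{-J}.
\end{equation}

For $D>0$ put $\vartheta_I=\theta_I+D$. We call $(w,D)$ \emph{$\sigma$-admissible} if $|w|<2D$, $\sum_I\theta_I^2|I|<D^2$, and, for every $I$,
\begin{equation}\label{eq:adm}
 \vartheta_I^2<\sigma,\qquad|I|<\sigma D,\qquad\log(1/|I|)<\sigma(\vartheta_I^{-2}+D^{-1}).
\end{equation}
The last condition says that steep edges cannot be too short. This is where the modulus $\omega_*$ will enter.

\begin{proposition}\label{prop:max}
For every $\lambda>0$ there are $\sigma>0$ and $C_\lambda$ such that
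\[
 \int_\Omega\sup_{(w,D)}\bigl(|\cX_w\kappa(v)-\cX\kappa(v)|-\lambda D^2\bigr)_+dv\leq\lambda\|\kappa\|_{H^1}^2+C_\lambda\|\kappa\|_{L^2}^2,
\]
where the supremum is over $\sigma$-admissible pairs.
\end{proposition}
\begin{proof}
Admissibility is an open condition, so the supremum may be taken over a countable family. Consider a measurable choice $v\mapsto(w,D)$ with finitely many values on a subset $\Omega'\subset\Omega$. By monotone convergence and Young's inequality, it is enough to prove
\begin{equation}\label{eq:lin}
 \int_{\Omega'}|\cX_w\kappa-\cX\kappa|\,dv\leq\bigl(\lambda\|\kappa\|_{H^1}+C_\lambda\|\kappa\|_{L^2}\bigr)\|D\|_{L^2(\Omega')}.
\end{equation}
Take $\sigma$ small and put $r=r(v)=\sigma D$. We treat one component $f$, first above the scale $r$ and then below it.

\smallskip\noindent\emph{Step 1: scales above $r$.}
Parametrize $\gamma_v$ by Euclidean arclength as $x+se$, $0\leq s\leq s_v\leq2$. The measure $dv$ is comparable to $dx\,de$. The perturbed curve is $x+se+W(s)$, with $|W|\leq CD$ and $|W(s)-W(s')|\leq CD|s-s'|^{1/2}$. We must bound
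\begin{equation}\label{eq:coarse}
 \int_0^{s_v}B(s)\bigl(f_r(x+se+W(s))-f(x+se)\bigr)ds,
\end{equation}
where the weight $B$ is uniformly bounded and Lipschitz. Let $\cM$ be the Hardy--Littlewood maximal operator. We have $|f_r-f|\leq Cr\cM|\nabla f|$, and $|F_r|\leq C\sigma^{-3}\cM F(z)$ on $B(z,CD)$ for any function $F$. Put
\[
 G(v)^2=\int_0^2(\cM|\nabla f|)^2(x+se)\,ds,\qquad A^eF(z)=\frac1\ell\int_0^\ell F(z+se)\,ds,\qquad\ell=\sigma^8.
\]
Replacing $f$ by $f_r$ in \eqref{eq:coarse} costs $C\sigma DG$. Next freeze $B$ and $W$ on consecutive intervals of length $\ell$, and discard the incomplete last interval. This costs $C\sigma^{-3}\sqrt\ell\,DG=C\sigma DG$. Since $A^e$ commutes with translations and with averaging over balls, what remains is at most
\[
 C\sigma^{-3}D\sum_{0\leq m\leq2/\ell}\ell\,\cM|A^e\nabla f|(x+m\ell e).
\]
The Fourier multiplier of $A^e$ has mean square at most $C/(\ell|\xi|)$ over $e\in S^2$. Thus $\|A^e\nabla f\|_{L^2(dx\,de)}^2\leq C\ell^{-1}\|f\|_2\|\nabla f\|_2$. By the maximal theorem, the $L^1(\Omega')$ norm of \eqref{eq:coarse} is at most
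\begin{equation}\label{eq:step1}
 C\bigl(\sigma\|\nabla f\|_2+\sigma^{-7}\|f\|_2^{1/2}\|\nabla f\|_2^{1/2}\bigr)\|D\|_{L^2(\Omega')}.
\end{equation}

\smallskip\noindent\emph{Step 2: the interaction of two curves.}
Divide $\Omega'$ into boundedly many classes, in each of which $e$ is close to a fixed axis. Fix a class, and now let $x\in\R$ be the coordinate along its axis. Each geodesic is a graph $a+bx$, with $a,b\in\R^2$, and the image of $dv$ in $(a,b)$ has bounded density. Each perturbed curve is a graph $Y(x)$ with $|Y-a-bx|\leq CD$. An interval $I$ corresponds to an $x$-interval of comparable length, also called $I$, on which $|Y'-b|\leq C\vartheta_I$. Extend $Y$ to $\R$ with slope $b$.

Take $v,\tilde v$ in this class with $\tilde D\leq D$. Put $Z=Y-\tilde Y$ and $\beta=\max\{|b-\tilde b|,D\}$. We claim that
\begin{equation}\label{eq:pair}
 \ip{K_v}{K_{\tilde v}}_{L^2}\leq C\sigma\bigl(D\beta^{-2}+D^2\beta^{-4}\bigr).
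\end{equation}
Since the graphs are uniformly Lipschitz, \eqref{eq:riesz} bounds the left side by $C\int N(x)\,dx$, where
\[
 N(x)=\int_{|x-\tilde x|+|Z(x)|\leq Cr}\frac{d\tilde x}{|x-\tilde x|+|Z(x)|+\rho(x)+\tilde\rho(\tilde x)}
\]
and $x,\tilde x$ run over the unextended domains. Dropping $\rho$ and $\tilde\rho$ gives $N\leq2\log_+(Cr/|Z|)$. For an interval $I$ of either curve, we also have
\begin{equation}\label{eq:edgeN}
 \int_IN\,dx\leq C|I|\log(1/|I|),
\end{equation}
because for $x\in I$ the denominator is at least $c(|x-\tilde x|+\operatorname{dist}(x,\partial I))$.

Call an interval of either curve \emph{steep} if $\vartheta_I\geq c_0\beta$, where $c_0\leq1$ is a small constant. If $\beta=D$, all intervals of the first curve are steep. Otherwise, let $z$ be the component of $Z$ in the direction $b-\tilde b$. Outside the steep intervals, $z'\geq\beta/2$. On a component $U$ of their union, the variation of $z$ is at most $C\sum\vartheta_I|I|$, summed over steep $I\subset U$. Integrating the derivative of the truncation of $z$ to $[-s,s]$ gives
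\[
 \frac\beta2\,\bigl|\{x\text{ in no steep interval}:|z(x)|<s\}\bigr|\leq2s+\sum_{I\text{ steep}}\min\{2s,C\vartheta_I|I|\}.
\]
Integrate this against $ds/s$ over $(0,Cr)$, using $\vartheta_I\geq|I|$, and add \eqref{eq:edgeN} for the steep intervals. In both cases we obtain
\[
 \int N\,dx\leq\frac C\beta\Bigl(r+\sum_{I\text{ steep}}\vartheta_I|I|\log(1/|I|)\Bigr).
\]
By \eqref{eq:adm} and $\sum\vartheta_I^2|I|\leq4D^2$, the first curve contributes at most $C\sigma(D^2\beta^{-3}+D\beta^{-1})$ to the sum. The second contributes the same with $\tilde D\leq D$ in place of $D$. Since $r=\sigma D$ and $\beta\leq C$, this proves \eqref{eq:pair}.

\smallskip\noindent\emph{Step 3: counting pairs.}
The interaction vanishes unless the two lines pass within $CD$ of each other in a bounded region. For fixed $v$ and $\tilde b$, this confines $\tilde a$ to the $CD$-neighborhood of a segment of length $C\beta$. The relevant $\tilde v$ with $\beta$ in a given dyadic range therefore have measure at most $C\beta^3D$. By symmetry, integration over one class gives
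\[
 \Bigl\|\int K_v\,dv\Bigr\|_2^2\leq C\sigma\int\sum_{\substack{\beta\text{ dyadic}\\D\leq\beta\leq C}}\bigl(D^2\beta+D^3\beta^{-1}\bigr)dv\leq C\sigma\int D^2\,dv.
\]
By \eqref{eq:kernel}, the scales below $r$ contribute at most $C\sqrt\sigma\,\|\nabla f\|_2\|D\|_{L^2(\Omega')}$. Together with \eqref{eq:step1}, this proves \eqref{eq:lin} for small $\sigma$.
\end{proof}

\section{Distances at unit scale}\label{sec:dist}

We return to the subsequence of Lemma~\ref{lem:limit}. Fix $\eta\in(0,1/2)$; constants may now depend on $\eta$. By Proposition~\ref{prop:smooth}, we can choose $S_i\in\TT$ converging to $S$ in $H^1$ so slowly that $t\|S_i\|_{C^1}\to0$ and
\begin{equation}\label{eq:gprime}
 h(g')\leq2+\frac{t^2Q(S)}{(1-\eta)^2}+o(t^2),\qquad g'=g_0+\frac{tS_i}{1-\eta}.
\end{equation}
Put $k'=k-tS_i$ and $\kappa=\frac12k'-C_*|k'|^2g_0$, where $C_*=C_*(M,\eta)$ is chosen below. Then $\kappa$ is uniformly bounded, and
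\begin{equation}\label{eq:kappa}
 \|\kappa\|_{H^1}\leq Ct,\qquad\|\kappa\|_{L^2}=o(t),\qquad\overline{\kappa^\vee}=\frac1{6V_0}\int_M\tr k+o(t^2).
\end{equation}

Every $\bar g$-minimizing segment lies within some $\varrho=o(1)$ of the hyperbolic segment with the same endpoints. Since $\psi\to\Id$ uniformly, it suffices to see this for $g$. The Morse lemma bounds the distance uniformly. If it did not tend to zero, centering at a farthest point and passing to the limit would give a hyperbolic geodesic whose distance to another has a positive interior maximum. This is impossible.

For $v\in S\HH$ define
\[
 \Psi(v)=\min\bigl\{d_{\bar g}(y_0,y_1)-(1-\eta)d_{g'}(y_0,y_1)\bigr\}-\eta.
\]
The minimum is over points with Fermi coordinates $y_0=(0,w_0)$ and $y_1=(1,w_1)$, where $|w_0|,|w_1|\leq\varrho$. The function $\Psi$ descends to $SM$, and it is bounded in $C^{4/5}$ by Lemma~\ref{lem:camp}.

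\begin{lemma}\label{lem:polygon}
Fix a small $\sigma>0$, and let $D_0$ be $t^{5/4}$ or $t^{1/3}$. For each $v\in\Omega$ there are a polygon $w$, with all $|I|\geq2^{-J}$, and a number $D\geq D_0$ such that
\begin{equation}\label{eq:block}
 \Psi(v)\geq\cX_w\kappa(v)+c_1D^2-CD_0^2,
\end{equation}
with $c_1>0$ independent of $\sigma$. In case (L), $J\leq2\sigma D_0^{-2}$ and $(w,D)$ is $10\sigma$-admissible. In case (S), $J=\lceil\log^2t\rceil$, and $(w,D)$ is $10\sigma$-admissible if $D\leq t^{1/3}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a stopping rule.}
Join a minimizing pair $y_0,y_1$ by a $\bar g$-minimizing segment. It stays within $o(1)$ of the axis. We inscribe polygons in it, with vertices $(\tau,w(\tau))$ in their order along the segment. An interval of length $2^{-j}$ has \emph{generation} $j$. For such an interval $I$, let $y_I$ be its left vertex and $w_I$ the normal coordinate of $y_I$. Put
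\[
 G_I=G_j(y_I),\qquad\mu_I=\mu_j(\psi^{-1}y_I),\qquad\xi_I^2=\theta_I^2+|w_I|^2.
\]
For a partition, set $D^2=D_0^2+\sum_I\xi_I^2|I|$. Let $\sigma_j=\sigma/j$ in case (L) and $\sigma_j=\sigma$ in case (S).

Start with all intervals of a large fixed generation $j_0$. At stage $j$, stop and set $J=j$ if $D^2\geq\sigma/j$ in case (L), or if $j=\lceil\log^2t\rceil$ in case (S). Otherwise, \emph{freeze} each interval of generation $j$ for which
\[
 \theta_I^2\geq\sigma_j\qquad\text{or}\qquad|G_I-g_0|\geq1/200.
\]
Bisect the remaining intervals of generation $j$, if any, and pass to stage $j+1$. The process ends because $D\geq D_0$.

Suppose $I$ is bisected. By Lemma~\ref{lem:flat}(a), its arc stays in $B(y_I,4|I|)$. By the same estimate, the new vertex gives equality in the triangle inequality for $G_I$ up to $C\mu_I|I|$. It thus lies within $C\sqrt{\mu_I}\,|I|$ of the chord. So $\theta$ and $\xi$ change by at most $C\sqrt{\mu_I}$ from $I$ to its halves, and $D$ changes by at most $C\max_I\sqrt{\mu_I}$. By Lemma~\ref{lem:flat}(c), $G_I$ changes by at most $C\mu_I$.

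At any fixed stage nothing is frozen and the process continues, once $i$ is large. Hence all intervals of the final partition have generation at least $j_1$, where $j_1\to\infty$. In that range, \eqref{eq:mu} gives $\mu_j=o(\sigma_j)$ uniformly. The thresholds are therefore exceeded only slightly, and every interval created satisfies
\begin{equation}\label{eq:over}
 \theta_I^2\leq2\sigma_j,\qquad|G_I-g_0|\leq1/100.
\end{equation}
In case (L), the final partition also satisfies $\sigma/J\leq D^2\leq2\sigma/J$.

\smallskip\noindent\emph{Step 2: one edge.}
Let $I$ be a final interval. Let $l_I$ be the hyperbolic distance between its vertices, and $n_I$ the unit direction of the chord at $y_I$. In Fermi coordinates,
\[
 \cosh d_0\bigl((\tau,w),(\tau',w')\bigr)=\cosh d_{\mathbb H^2}(w,w')+\cosh|w|\cosh|w'|\,\bigl(\cosh(\tau-\tau')-1\bigr).
\]
It follows that
\begin{equation}\label{eq:excess}
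 1+c\xi_I^2\leq l_I/|I|\leq1+C\xi_I^2.
\end{equation}
For small $|a|$ and $|b|\leq1/10$,
\[
 \sqrt{1+a+b}\geq(1-\eta)\sqrt{1+a/(1-\eta)}+\eta+\tfrac12b-C_1b^2.
\]
This follows from concavity of the square root if $|b|\leq\eta/2$, and by increasing $C_1=C_1(\eta)$ otherwise. Put $b_I=G_I-g_0-tS_i(y_I)$, and apply the inequality with $a=tS_i(n_I,n_I)$ and $b=b_I(n_I,n_I)$. By Lemma~\ref{lem:flat}(a), the distances between the two vertices satisfy
\begin{equation}\label{eq:edge1}
 d_{\bar g}-(1-\eta)d_{g'}\geq l_I\bigl(\eta+\tfrac12b_I(n_I,n_I)-C_1|b_I|^2\bigr)-C\mu_I|I|.
\end{equation}

Choose $R=R(M)$ so that $B=B(y_I,R|I|)$ contains the Euclidean balls used for $I$ in $\cX_w$. The tensor $k$ is bounded, and it equals $\bar g-g_0$ wherever $|\bar g-G_I|\leq1/200$. Lemma~\ref{lem:flat}(b) therefore gives
\begin{equation}\label{eq:kb}
 \avg_B|k'-b_I|\leq C\mu_I.
\end{equation}
For $\tau\in I$, the Euclidean translate of $\dot\gamma_v(\tau)$ to any point of $B$ is within $C(\xi_I+|I|)$ of $n_I$. As $\xi_I$ is small, the integrand of $\cX_w\kappa$ on $I$ is at most
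\begin{equation}\label{eq:edge2}
 \tfrac12b_I(n_I,n_I)-\tfrac12C_*|b_I|^2+C\xi_I|b_I|+CC_*\mu_I,
\end{equation}
with $C$ independent of $C_*\geq1$.

Combine \eqref{eq:excess}, \eqref{eq:edge1} and \eqref{eq:edge2}. Fix $C_*$ so large that the terms $\xi_I|b_I|$ and $C_1|b_I|^2$ are absorbed. The $\bar g$-distances add exactly along the segment, and the $g'$-distances obey the triangle inequality. Summing over $I$, we get
\begin{equation}\label{eq:summed}
 \Psi(v)\geq\cX_w\kappa(v)+2c_1(D^2-D_0^2)+\sum_I\bigl(|b_I|^2-C\mu_I\bigr)|I|.
\end{equation}

\smallskip\noindent\emph{Step 3: the errors $\mu_I$.}
A frozen interval has $\mu_I=o(\theta_I^2+|b_I|^2)$. The other intervals have generation $J$. In case (L), they satisfy $\mu_I=o(\sigma/J)=o(D^2)$.

In case (S), put $x_I=\psi^{-1}y_I$. For $j_0\leq l\leq J$, group the intervals of generation $J$ by their ancestors $I'$ of generation $l$. By Lemma~\ref{lem:flat}(a), the points $x_{I'}$ are $c2^{-l}$-separated, and $d_0(x_I,x_{I'})\leq C2^{-l}$ for $I\subset I'$. Hence \eqref{eq:sob} gives
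\[
 \sum_I|I|\,\varpi_l(x_I)^{12p}\leq C2^{(2-p)l}\sum_{I'}\int_{B(x_{I'},C2^{-l})}(1+|\nabla g|)^p\leq C2^{(2-p)l}.
\]
Since $p>2$, H\"older's inequality and the definition of $\mu_J$ give $\sum_I|I|\mu_I\leq C2^{-cJ}=o(D_0^2)$ over these intervals. In both cases, \eqref{eq:summed} implies \eqref{eq:block}.

\smallskip\noindent\emph{Step 4: admissibility.}
The definition of $D$ gives $\sum\theta_I^2|I|<D^2$ and $|w|<2D$. In case (L), \eqref{eq:over} and $D^2\leq2\sigma/J$ give $\vartheta_I^2\leq8\sigma/j$. In case (S) with $D\leq t^{1/3}$, we have $\vartheta_I^2\leq8\sigma$ and $J=o(1/D)$. This proves the first and third conditions in \eqref{eq:adm}.

It remains to show that $|I|=o(D)$. In generation $J$ this follows from the stopping rule. If $\theta_I^2\geq\sigma_j$, then $|I|^2\leq D^22^{-j}/\sigma_j=o(D^2)$. If $|G_I-g_0|\geq1/200$, then \eqref{eq:kb} gives $c|I|^3\leq\|k\|_{L^6}^6\leq Ct^6$, so $|I|=O(t^2)=o(D_0)$.
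\end{proof}

\begin{proposition}\label{prop:potential}
There is a function $\varphi\leq\Psi$ on $SM$ such that
\[
 \|\varphi\|_{C^\alpha}=O(t^{3/5}),\qquad\Var_0\varphi=o(t^2),\qquad\overline\varphi=\frac1{6V_0}\int_M\tr k+o(t^2).
\]
\end{proposition}
\begin{proof}
Let $\kappa_*$ be a mollification of $\kappa$ on $M$ at scale $t^2$. Then
\[
 \|\kappa_*-\kappa\|_{L^2}\leq Ct^3,\qquad\|\kappa_*\|_{H^1}\leq Ct,\qquad\|\kappa_*\|_{C^1}\leq Ct^{-2}.
\]
Applying \eqref{eq:trace} with $w=0$ and intervals of length about $t^4$ gives $|\cX\kappa_*|\leq Ct|\log t|$. Define
\[
 F=(\cX\kappa_*-\Psi)_+,\qquad\varphi=\cX\kappa_*-F=\min\{\cX\kappa_*,\Psi\}.
\]
Lemma~\ref{lem:polygon} with $D_0=t^{1/3}$, together with \eqref{eq:trace}, gives $\Psi\geq-Ct^{2/3}$. Hence $F$ and $\varphi$ are $O(t^{2/3})$ in $C^0$. They are $O(t^{-2})$ in $C^{4/5}$. By interpolation they are $O(t^{19/30})$, and so $O(t^{3/5})$, in $C^\alpha$.

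Now let $0<\lambda<c_1$, and choose $\sigma$ so that Proposition~\ref{prop:max} applies to $10\sigma$-admissible pairs. Use Lemma~\ref{lem:polygon} with $D_0=t^{5/4}$. If $D>t^{1/3}$ in case (S), then $\Psi(v)\geq c_1t^{2/3}-Ct|\log t|$, so $F(v)=0$. Otherwise the pair is admissible. Thus
\[
 F\leq|\cX(\kappa_*-\kappa)|+Ct^{5/2}+\sup_{(w,D)}\bigl(|\cX_w\kappa-\cX\kappa|-\lambda D^2\bigr)_+
\]
on $\Omega$. Proposition~\ref{prop:max} and \eqref{eq:kappa} give $\limsup t^{-2}\overline F\leq C\lambda$. The function $F$ does not depend on $\lambda$, so $\overline F=o(t^2)$. This proves the formula for $\overline\varphi$.

It also gives $\|F\|_{L^2}^2=o(t^{8/3})$. The H\"older form of \eqref{eq:var}, with $T$ a large multiple of $|\log t|$, yields $\Var_0F=o(t^2)$. The Sobolev form and \eqref{eq:kappa} yield $\limsup t^{-2}\Var_0(\cX\kappa_*)\leq Ce^{-cT}$ for every $T$. Hence $\Var_0\varphi=o(t^2)$.
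\end{proof}

\section{The local entropy bound}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Suppose the conclusion fails along a subsequence. Then $t>0$ along it, and the preceding sections apply.

Take $v\in S\HH$, $T>2$, and a $\bar g$-minimizing segment from $\gamma_v(0)$ to $\gamma_v(T)$. For $\tau_0\in[0,1]$, cut it at its first crossings of the planes $\tau=\tau_0+m$, $m\in\mathbb Z$. Apply the definition of $\Psi$ to each complete piece, sum, and average over $\tau_0$. The distances between the endpoints satisfy
\begin{equation}\label{eq:long}
 d_{\bar g}\geq(1-\eta)d_{g'}+\eta\int_0^T\Bigl(1+\frac\varphi\eta\Bigr)(\phi_\tau v)\,d\tau-C.
\end{equation}

Let $s_1$ be the zero of the decreasing function $s\mapsto\sP(-s(1+\varphi/\eta))$. Then $s_1=\sP(-s_1\varphi/\eta)$ and $s_1\to2$. By Lemma~\ref{lem:limit}, $\overline\varphi=O(t^2)$. Thus \eqref{eq:pressure} and Proposition~\ref{prop:potential} give
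\begin{equation}\label{eq:s1}
 s_1\leq2-\frac{2\overline\varphi}\eta+o(t^2).
\end{equation}

Fix $x_0\in\HH$. For $a\in\Gamma$, let $\ell(a)$ be the integral of $1+\varphi/\eta$ along the segment $[x_0,ax_0]$. The initial vectors of those segments with length in $[T,T+c]$ are $(T,c)$-separated, for a small $c>0$. By the definition of pressure, $\sum_ae^{-s\ell(a)}$ converges for $s>s_1$. By \eqref{eq:long} and H\"older's inequality, $\sum_ae^{-sd_{\bar g}(x_0,ax_0)}$ converges whenever
\[
 s\Bigl(\frac{1-\eta}{h(g')}+\frac\eta{s_1}\Bigr)>1.
\]
The critical exponent of this series is $h(g)$. A harmonic mean is at most the arithmetic mean, so \eqref{eq:gprime} and \eqref{eq:s1} give
\[
 h(g)\leq(1-\eta)h(g')+\eta s_1\leq2+\frac{t^2Q(S)}{1-\eta}-\frac1{3V_0}\int_M\tr k+o(t^2).
\]
The subsequence and $S$ do not depend on $\eta$, so we may let $\eta\to0$. Using \eqref{eq:vol1} and then \eqref{eq:vol2}, we find
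\begin{align*}
 h(g)&\leq2-\frac23\,\frac{V-V_0}{V_0}+\frac{\pi^2t^2}{256V_0}\ip{PS}S+o(t^2)\\
 &\leq2-\Bigl(\frac23-\frac{\pi^2}{16}\Bigr)\frac{V-V_0}{V_0}+o(t^2).
\end{align*}
Since $V-V_0\geq t^2/21$, this contradicts the choice of subsequence.

For the last assertion, let $S\neq0$ be trace-free and Codazzi, so that $PS=S$. There is a smooth curve of metrics with $\Sc=-6$ and initial velocity $S$. Along it, $V'(0)=h'(0)=0$ and
\[
 V''(0)=\frac18\|S\|_{L^2}^2,\qquad h''(0)=\Bigl(\frac{\pi^2}{128}-\frac1{12}\Bigr)\frac{\|S\|_{L^2}^2}{V_0}
\]
(see \cite[Section~3 and Theorem~1.4]{WZ}). The ratio $h''(0)/V''(0)$ equals $-c_*/V_0$.
\end{proof}

\section{Drawstrings and sharpness}\label{sec:sharp}

The metrics below are a variant of the drawstrings of Kazaras--Xu and Kazaras--Song--Xu (see \cite{KX} and \cite{KSX}), which were partly inspired by examples of Lee--Naber--Neumayer (see \cite{LNN}). What we add is a quantitative comparison of the curvature loss with the entropy gain.

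\begin{proposition}\label{prop:draw}
For every sufficiently large real $N$, there is a smooth metric $g_N$ on $M$ with $\Sc_{g_N}\geq-6$, $h(g_N)>2$, and
\[
 \|g_N-g_0\|_{C^0}+\|\nabla g_N\|_{L^2}+e^{-N}\|\nabla g_N\|_{C^0}\leq C/N.
\]
\end{proposition}
\begin{proof}
A shortest closed geodesic has an embedded tube of some radius $r_0<1$. In it,
\[
 g_0=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,d\tau^2.
\]
Put $\varepsilon=\Lambda/N$ and $a=\varepsilon^2/N=\varepsilon^3/\Lambda$. Constants are independent of $\Lambda\geq1$ until it is fixed, and $N$ is large in terms of $\Lambda$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Define $u_1(r)=\varepsilon\chi(N^{-1}\log(1/r))$, and let $u_2$ solve
\[
 u_2''+\coth r\,u_2'=-(u_1')^2+2u_1'\tanh r,\qquad u_2'(0)=0,\quad u_2(r_0)=0.
\]
We have $-C\varepsilon/(Nr)\leq u_1'\leq0$. So the right side is nonpositive, and its integral against $\sinh r\,dr$ is $O(a)$. Hence $-Ca/r\leq u_2'\leq0$. Both functions are constant for $r\leq e^{-N}$, and
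\[
 0\leq u_2\leq Ca\min\{\log(1/r),N\}\leq C\varepsilon^2.
\]
Multiply $u_2$ by a fixed cutoff equal to $1$ on $[0,r_0/2]$ and to $0$ near $r_0$. This introduces an error $O(a)$ in its equation. The metric
\[
 \hat g=e^{2(u_1+u_2)}(dr^2+\sinh^2r\,d\theta^2)+e^{-2u_1}\cosh^2r\,d\tau^2
\]
extends smoothly by $g_0$. The warped-product formula gives
\[
 \Sc_{\hat g}=-2e^{-2(u_1+u_2)}\bigl(3+u_2''+\coth r\,u_2'+(u_1')^2-2u_1'\tanh r\bigr)\geq-6-Ca.
\]
Thus $g_N=(1+Ca)\hat g$ has $\Sc\geq-6$. The norm bounds follow from those for $u_1$ and $u_2$.

We turn to entropy. Let $U\subset SM$ be the $c_0\sqrt\varepsilon$-neighborhood of the orbit of the core geodesic. That orbit has codimension four, so $m_0(U)\geq cc_0^4\varepsilon^2$. A geodesic arc of length $3$ starting in $U$ is $Cc_0\sqrt\varepsilon$-close to the core in $C^1$. Multiply its normal coordinate by a piecewise linear function equal to $1$ at the ends and to $0$ on the middle third. The new arc has $\hat g$-length at most $2+e^{-\varepsilon}+Cc_0^2\varepsilon$. Fix $c_0$ so that this is at most $3-\varepsilon/2$.

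By the ergodic theorem, for almost every $v$, the arc $\gamma_v|_{[0,T]}$ contains at least $(m_0(U)/3-o(1))T$ such subarcs with disjoint interiors as $T\to\infty$. Replace each by its shortcut. Elsewhere the $\hat g$-speed is at most $e^{u_1+u_2}$. This function is at least $1$ and has mean at most $1+Ca$. Therefore, for almost every $v$,
\[
 \limsup_{T\to\infty}\frac{d_{g_N}(\gamma_v(0),\gamma_v(T))}{T}\leq1+Ca-c\varepsilon^3=1-\Bigl(c-\frac C\Lambda\Bigr)\varepsilon^3.
\]
Fix $\Lambda>C/c$, and choose $\lambda<1$ above the right side. By Fubini's theorem, for some $x$ the ball $B_{g_N}(x,\lambda T)$ contains a fixed positive fraction of $B_{g_0}(x,T)$ for all large $T$. Hence $h(g_N)\geq2/\lambda>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega(r)\log(1/r)$ is bounded near zero, then $\|\cdot\|_{\omega_*}\leq C\|\cdot\|_\omega$. Both positive assertions therefore follow from Theorem~\ref{thm:quant}.

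The metrics $g_N$ converge to $g_0$ in $C^0\cap W^{1,2}$, which settles $p\leq2$. For any modulus $\omega$, concavity and monotonicity give $\min\{1,e^Nr\}\leq\omega(r)/\omega(e^{-N})$. By Proposition~\ref{prop:draw},
\[
 \|g_N-g_0\|_\omega\leq\frac CN+\frac{C}{N\omega(e^{-N})}.
\]
This is bounded when $\omega=\omega_*$. If $\limsup_{r\to0}\omega(r)\log(1/r)=\infty$, it tends to zero along a sequence $N\to\infty$, so \eqref{eq:AST} fails in every $\|\cdot\|_\omega$-neighborhood of $g_0$.
\end{proof}

\end{document}
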